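\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\Th}{\mathbb{T}\mathrm{h}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\hash}{\mathbin{\#}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal stable range for spin mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the relative integral homology of the spin mapping
  class groups of genus $g$ and $g-1$ vanishes in degrees $d$ with
  $3d\le 2g-3$, and that neither the slope nor the constant can be
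  improved.  At the prime 2 the best previous range had slope $1/2$.
  It follows that Galatius' calculation of the stable mod 2 homology
  is valid for $3d\le 2g-4$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper determines the best linear range for homological stability
of the spin mapping class groups.  The argument has two parts.  The
first uses an arc complex and gives the correct slope.  The second
uses surfaces with a non-bounding spin structure on the boundary and
gives the correct constant.  We begin with notation.

Write $\Sigma_{g,b}$ for the connected oriented surface of genus $g$
with $b$ boundary circles, and $\Gamma(F)$ for the mapping class group
of $F$ relative to its boundary.  Let $U\to B\Spin(2)$ be the
universal bundle.  Given a spin structure on $\partial F$ which
extends over $F$, put
\[
  \MM(F)=E\Diff_\partial(F)\times_{\Diff_\partial(F)}\Bun_\partial(TF,U),
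\]
and let $\MM(F,\gamma)$ be the component of a spin structure $\gamma$.
If $\partial F\neq\emptyset$, then $\MM(F)$ is the homotopy orbit
space of $\Gamma(F)$ acting on the finite set of isomorphism classes
of spin structures relative to $\partial F$.  The stabilisers are the
spin mapping class groups.

Put $\MM_g=\MM(\Sigma_{g,1})$.  For $g\ge1$ it has two components,
distinguished by the Arf invariant.  Connected sum, near the boundary,
with a torus of Arf invariant $\epsilon$ defines a map
\[
  \sigma_\epsilon\colon \MM_{g-1}\to\MM_g .
\]
Relative homology will always mean the homology of the mapping cone.
There is also the Pontryagin--Thom map
\[
  \alpha\colon\MM(F,\gamma)\to\Omega^\infty\Th(-U),
\]
which we regard as a map to one component.  If $F$ has boundary, one
first glues on a fixed spin null-bordism.  Up to translation, $\alpha$
is independent of this choice and compatible with gluing.

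Homological stability was proved by Harer \cite{H} and extended to
closed surfaces by Bauer \cite{Ba}.  From this, and an adaptation of
\cite{MW}, Galatius \cite{G} deduced that $\alpha$ is an isomorphism on
$H_d(-;\Z)$ for $g\ge 2d^2+6d-2$.  He also calculated the mod 2
homology of the target.  Randal-Williams \cite{RW1} proved stability
for $5d\le 2g-7$.  The best previous result known to us is due to
Sierra \cite[Theorem A]{S}: the map $\sigma_\epsilon$ is surjective on
$H_d(-;\Z)$ for $2d\le g-2$ and bijective for $2d\le g-4$.  After
inverting 2, his ranges are $3d\le 2g-4$ and $3d\le 2g-7$.  He showed
that the optimal slope at the prime 2 is either $1/2$ or $2/3$, and
left open which.  We answer this question.

\begin{thm}\label{thm:1}
  For either of the maps $\sigma_0$ and $\sigma_1$ we have
  \[
    H_d(\MM_g,\MM_{g-1};\Z)=0\qquad\text{for } 3d\le 2g-3 .
  \]
\end{thm}

\begin{thm}\label{thm:2}
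  Let $F$ be a connected surface of genus $g$, closed or with any spin
  structure on its boundary.  Then
  \[
    \alpha_*\colon H_d(\MM(F,\gamma);\Z)\to H_d(\Omega_0^\infty\Th(-U);\Z)
  \]
  is surjective for $3d\le 2g-1$ and bijective for $3d\le 2g-4$.  If
  some boundary circle is non-bounding, it is surjective for
  $3d\le 2g+1$ and bijective for $3d\le 2g-2$.
\end{thm}

Thus the Hopf algebra calculated in \cite{G} is the mod 2 homology of
the spin mapping class groups in degrees $3d\le 2g-4$.  The next
theorem shows that Theorem~\ref{thm:1} is optimal.  Part (ii) is the
familiar obstruction from tautological classes, and optimality of the
slope away from 2 is already in \cite{S}.

\begin{thm}\label{thm:3}
  For either of the maps $\sigma_0$ and $\sigma_1$ the following hold.
  \begin{enumerate}[(i)]
  \item $H_d(\MM_g,\MM_{g-1})\ne0$, with coefficients in $\Z$ or
    $\F_2$, for $(g,d)=(1,0)$, $(2,1)$ and $(4,2)$.
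  \item For every $k\ge1$, $H_{2k}(\MM_g,\MM_{g-1};\Q)\neq0$ for
    $g=3k$ or for $g=3k+1$.
  \item For $\Sigma_{4,1}$ with Arf invariant $0$, the map $\alpha_*$
    is not injective on $H_2(-;\Z)$.
  \end{enumerate}
\end{thm}

So in Theorem~\ref{thm:1} the slope cannot be increased, and $2g-3$
cannot be replaced by $2g-2$.  The bound on $g$ is exact for $d\le2$,
and within one of the truth for every even $d$.  We do not claim that
it is exact in each degree.  By (iii), the bound $2g-4$ in
Theorem~\ref{thm:2} cannot be replaced by $2g-2$.  We do not know
whether it can be replaced by $2g-3$.

Theorems~\ref{thm:1} and \ref{thm:2} are deduced from two further
results.  Gluing a spin pair of pants along two circles, or along one,
defines maps
\[
  \mu\colon\MM(\Sigma_{g-1,b+1})\to\MM(\Sigma_{g,b}),\qquad
  \beta\colon\MM(\Sigma_{g,b})\to\MM(\Sigma_{g,b+1}),\qquad b\ge1 .
\]

\begin{thm}\label{thm:4}
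  For all boundary conditions, the relative integral homology of $\mu$
  vanishes for $3d\le 2g-3$, and that of $\beta$ vanishes for
  $3d\le 2g-2$.
\end{thm}

Let $\EE_g$ be the space $\MM(\Sigma_{g,2})$ with both boundary
circles non-bounding.

\begin{thm}\label{thm:5}
  For either of the maps $\sigma_\epsilon\colon\EE_{g-1}\to\EE_g$ we
  have $H_d(\EE_g,\EE_{g-1};\Z)=0$ for $3d\le 2g-1$.
\end{thm}

The proof of Theorem~\ref{thm:4} uses the disordered arc complex of
Harr, Vistrup and Wahl \cite{HVW}.  In the spin case there are two
kinds of arcs, and hence two stabilisation maps.  The arc complex
gives a vanishing line for their iterated cofibre, and we remove one
map by showing that it is nilpotent on the cofibre of the other.
Landesman and Levy \cite{LL} use a similar strategy for Hurwitz
spaces.  The proof of Theorem~\ref{thm:5} adapts the argument by which
Galatius, Kupers and Randal-Williams \cite{GKRW} obtained the range
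$3d\le2g-1$ for oriented surfaces.  That range is false for $\MM_g$,
but the obstructions in genus 1 and 2 disappear in the presence of a
non-bounding boundary circle.

\subsection{Conventions}
We use the following standard facts, cf.\ \cite{J} and
\cite[\S2]{RW1}.  For an embedded circle $c$ in a spin surface, put
$q(c)=0$ if the induced spin structure is bounding and $q(c)=1$
otherwise.  Then $q$ is a quadratic form on mod 2 homology.  In
particular, the number of non-bounding boundary circles is even.  The
Dehn twist $T_c$ preserves the spin structure if $q(c)=1$.  If
$q(c)=0$, it changes the spin structure by the class dual to $c$.

The homology groups in Theorems~\ref{thm:4} and \ref{thm:5} are
finitely generated, so it suffices to prove these theorems over each
prime field $\kk$.  We write $C_*$ for normalised $\kk$-chains on the
nerve of a groupoid.  Our complexes have an extra grading, the weight.
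Homology in weight $n$ and degree $d$ is written $H_{n,d}$, and
$[n,d]$ denotes a shift in bidegree.  Tensor products over
differential graded algebras are derived.

\section{A cofibration sequence}

The aim of this section is to prove Theorem~\ref{thm:4}.

\subsection{Bidecorated surfaces}
We recall the setting of \cite{HVW}.  A bidecorated surface has two
marked intervals $I_0,I_1$ in its boundary.  The sum $X\hash X'$ is
formed by gluing half of $I_i\subset X$ to half of $I_i\subset X'$,
for $i=0,1$.  The remaining halves form the new marked intervals.  Let
$D$ be the bidecorated disc.  Let $S=\Sigma_{0,b}$, with both
intervals on one boundary circle, and put
\[
  X_n=S\hash D^{\hash(n-1)},\qquad G_n=\Gamma(X_n),\qquad n\ge1 .
\]
Then $X_{2g+1}\cong\Sigma_{g,b}$ and $X_{2g+2}\cong\Sigma_{g,b+1}$,
and the maps $G_n\to G_{n+1}$ are injective.  The surface $D\hash D$
is an annulus.  Its Dehn twist, with a suitable sign, defines
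homomorphisms $B_m\to\Gamma(D^{\hash m})$ from the braid groups, and
hence associative pairings $G_n\times B_m\to G_{n+m}$.

Let $W(n)$ be the semi-simplicial set with $W_p(n)=G_n/G_{n-p-1}$ for
$0\le p\le n-2$.  Its $i$th face map is right multiplication by the
braid which moves the $i$th of the last $p+1$ strands in front of the
other $p$.  By \cite[\S4 and Theorem C]{HVW}, $W(n)$ is the disordered
arc complex of $X_n$, and
\begin{equation}\label{eq:hvw}
  W(n)\text{ is $\tfrac{n-5}{3}$-connected.}
\end{equation}
The same formulas define a semi-simplicial set $W'(m)$ with
$W'_p(m)=B_m/B_{m-p-1}$ for $0\le p\le m-1$.  This is the complex of
arcs from a boundary point to the punctures of an $m$-punctured disc.
It is contractible for $m\ge1$, see \cite{D} or \cite[\S3]{HV}.

Fix a spin structure on the $b-1$ unmarked circles of $S$.  Let
$\Xi_n$ be the set of isomorphism classes of spin structures on $X_n$
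which extend it and are trivialised over $I_0\cup I_1$.  The disc has
two such structures, $D_0$ and $D_1$.  Hence an embedded arc from
$I_0$ to $I_1$ has a \emph{label} in $\{0,1\}$, the type of its
regular neighbourhood.  Restriction gives a bijection
\[
  \Xi_{n+m}\cong\Xi_n\times\{0,1\}^m,
\]
equivariant for $G_n\times\Gamma(D^{\hash m})$.

\begin{lem}\label{lem:labels}
  The group $B_m$ acts on $\{0,1\}^m$ by permuting the coordinates.
  Moreover, $D_0^{\hash4}\cong D_1^{\hash4}$ as bidecorated spin
  surfaces.
\end{lem}
\begin{proof}
  The twist in the annulus $D_i\hash D_j$ either preserves both labels
  or changes both, according as the core circle is non-bounding or
  bounding.  It also carries the core arc of one disc to that of the
  other.  So it interchanges $i$ and $j$, and the core circle is
  non-bounding exactly when $i=j$.

  The surface $D_0^{\hash4}$ is a copy of $\Sigma_{1,2}$, with $I_0$
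  and $I_1$ on different boundary circles.  Each boundary circle
  cobounds a pair of pants with the cores of the first and third
  annuli.  These cores are non-bounding, so the boundary circles are
  bounding.  The twist along one boundary circle therefore changes all
  four labels.
\end{proof}

Let $\mathsf C$ be the union over $m\ge0$ of the action groupoids of
$B_m$ on $\{0,1\}^m$.  Let $\mathsf M$ be the union over $n\ge1$ of
the action groupoids of $G_n$ on $\Xi_n$.  By Lemma~\ref{lem:labels},
$\mathsf C$ is the free braided strict monoidal groupoid on two
objects $x_0,x_1$, and it acts strictly on $\mathsf M$ from the right.
So $A=C_*\mathsf C$ is a differential graded algebra and
$M=C_*\mathsf M$ is a right $A$-module, with weights $m$ and $n$.

\subsection{The two cofibres}
The next lemma is the two-colour form of the relation between the
resolutions of \cite{RWW,K} and module indecomposables, cf.\
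\cite{RW3}.

\begin{lem}\label{lem:indec}
  $H_{n,d}(M\otimes_A\kk)=0$ for $3d\le n-2$.
\end{lem}
\begin{proof}
  Let $\mathsf M_p$ be the union of the action groupoids of $G_n$ on
  $\Xi_n\times W_p(n)$, and put $\mathsf M_{-1}=\mathsf M$.  Let
  $P(\mathsf M)$ be the total complex of the augmented semi-simplicial
  complex $C_*\mathsf M_\bullet$, with $\mathsf M_p$ in column $p+1$.
  In weight $n$ it computes the hyperhomology of $G_n$ with
  coefficients in $\kk[\Xi_n]\otimes\tilde C_{*-1}(W(n))$.  By
  \eqref{eq:hvw} this vanishes for $3d\le n-2$.

  Define $\mathsf C_p$ and $P(\mathsf C)$ in the same way, using
  $W'(m)$.  Concatenation makes $P(\mathsf C)$ a left $A$-module.
  Since $W'(m)$ is contractible for $m\ge1$, the projection
  $P(\mathsf C)\to\kk$ onto weight zero is a quasi-isomorphism.

  Concatenation also gives functors
  $\mathsf M\times\mathsf C_p\to\mathsf M_p$, compatible with the face
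  maps, and hence a map $M\otimes_AP(\mathsf C)\to P(\mathsf M)$.  The
  actions on $W_p(n)$ and $W'_p(m)$ are transitive, with stabilisers
  which fix the last $p+1$ labels.  So there are compatible
  equivalences
  \[
    \mathsf C\times\{0,1\}^{p+1}\simeq\mathsf C_p,\qquad
    \mathsf M\times\{0,1\}^{p+1}\simeq\mathsf M_p ,
  \]
  the first of which respects the left action of $\mathsf C$.  Our map
  is therefore a quasi-isomorphism on each column.  This proves that
  $M\otimes_A\kk\simeq P(\mathsf M)$.
\end{proof}

Let $t\in A_{2,1}$ be the braiding, with $dt=x_1x_0-x_0x_1$.  Let $L$
be the free left $A$-module on generators $1,e_0,e_1,e_{01}$, of
bidegrees $(0,0),(1,1),(1,1),(2,2)$, with differential
\[
  de_i=x_i,\qquad de_{01}=x_0e_1-x_1e_0+t .
\]
Then $K=M\otimes_AL$ is the total cofibre of the homotopy commutative
square given by right multiplication by $x_0$ and $x_1$.  Writing
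$M/x_0$ for the cofibre of $x_0$, we have a cofibration sequence
\begin{equation}\label{eq:cof}
  (M/x_0)[1,0]\xrightarrow{\ x_1\ }M/x_0\longrightarrow K .
\end{equation}

\begin{prop}\label{prop:K}
  $H_{n,d}(K)=0$ for $3d\le n-2$.
\end{prop}
\begin{proof}
  The space $B\mathsf C$ is the free $E_2$-algebra on two points.  By
  Cohen's calculation \cite{C}, its homology is a free commutative
  algebra (polynomial if $\kk=\F_2$) on $x_0$, $x_1$ and further
  generators, obtained from these by Browder brackets and
  Dyer--Lashof operations.  Each further generator has bidegree
  $(m,d)$ with $2d\ge m$.  Hence $H_*(L)=H_*(A)/(x_0,x_1)$ vanishes
  for $2d<m$.

  Filter $L$ by the submodules $L_{\ge m}$ of weight at least $m$.
  The quotients $L_m$ are trivial $A$-modules.  So $K$ has a
  filtration, finite in each weight, with quotients
  $(M\otimes_A\kk)\otimes L_m$.  A non-zero class of bidegree $(n,d)$
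  in such a quotient has $3d\ge(n-m-1)+m$, by Lemma~\ref{lem:indec}.
\end{proof}

\begin{prop}\label{prop:x}
  $H_{n,d}(M/x_i)=0$ for $3d\le n-4$ and $i=0,1$.
\end{prop}
\begin{proof}
  By symmetry take $i=0$.  By Lemma~\ref{lem:labels} we have
  $x_1^4=x_0^4$ on $H_*(M)$.  So $x_1^4$ annihilates the kernel and
  the cokernel of $x_0$ on $H_*(M)$, and $x_1^8$ annihilates
  $H_*(M/x_0)$.  On the other hand, \eqref{eq:cof} gives an exact
  sequence
  \[
    H_{n+1,d+1}(K)\to H_{n,d}(M/x_0)\xrightarrow{\ x_1\ }H_{n+1,d}(M/x_0).
  \]
  If $3d\le n-4$, the first group vanishes by
  Proposition~\ref{prop:K}.  The inequality persists when $n$
  increases, so every power of $x_1$ is injective on $H_{n,d}(M/x_0)$.
  This group is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
  The complement of $I_0\cup I_1$ in the marked boundary circles of
  $X_n$ consists of two arcs.  Each has two spin structures relative
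  to its ends, and the parity condition allows two of the four
  combinations.  So the weight $n$ part of $B\mathsf M$ is a disjoint
  union of two spaces $\MM(X_n)$.  Adding $D_i$ prolongs each of the
  two arcs by a fixed arc of $\partial D_i$, and hence induces a
  bijection between the boundary conditions.  Thus $x_i$, from weight
  $n-1$ to weight $n$, is a disjoint union of two maps $\mu$ if
  $n=2g+1$, and of two maps $\beta$ if $n=2g+2$.

  A pair of pants is a collar with a band attached.  So every map
  $\mu$ or $\beta$ arises in this way, up to equivalence, for suitable
  $S$ and $i$.  Now apply Proposition~\ref{prop:x}.
\end{proof}

\section{Adapting \cite{GKRW}}

In this section we prove Theorem~\ref{thm:5}.  Fix $\epsilon$ and
write $\sigma=\sigma_\epsilon$.  From now on the weight is the genus.

\subsection{The algebras}
Let $\mathsf R$ be the groupoid of spin surfaces $\Sigma_{g,1}$,
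regarded as squares with handles attached.  Gluing squares side by
side makes it monoidal.  It is braided, since the braiding of
\cite[\S3]{GKRW} acts on first homology by interchanging the summands.
Let $\mathsf E$ be the monoidal groupoid of connected spin cobordisms
from the non-bounding circle to itself, so that
$B\mathsf E\simeq\coprod_{g\ge0}\EE_g$.

Write the non-bounding circle as a union of two intervals.  Gluing two
objects of $\mathsf R$ along their top edges and along their bottom
edges then gives a monoidal functor
\[
  \mathsf T=\mathsf R\times\mathsf R\to\mathsf E .
\]
We replace the monoidal groupoids and the functor by strict models,
and put $T=C_*\mathsf T$ and $E=C_*\mathsf E$.  We also write $\sigma$
for the object $(\text{torus},\text{disc})$ of $\mathsf T$ and for its
image in $\mathsf E$.  Right multiplication by it is the stabilisation
map.

This multiplication can be made into a map of $T$-bimodules.  Let
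$\mathsf T^\sigma$ be the groupoid of triples
$(Q,Q',f\colon Q'\sigma\to Q)$.  It has strict commuting actions
\begin{align*}
  P\cdot(Q,Q',f)&=(PQ,PQ',1\cdot f),\\
  (Q,Q',f)\cdot P&=(QP,Q'P,(f\cdot1)\circ(1\cdot b_{P,\sigma})),
\end{align*}
where $b_{P,\sigma}\colon P\sigma\to\sigma P$ is the braiding.
Projection to $Q'$ and to $Q$ gives bimodule maps
$T[1,0]\xleftarrow{\simeq}C_*\mathsf T^\sigma\to T$.  Let $T/\sigma$
be the cone of the second map, and put $J=E\otimes_T(T/\sigma)$.  This
is an $(E,T)$-bimodule with
\[
  H_{g,d}(J)=H_d(\EE_g,\EE_{g-1};\kk),
\]
and there is a cofibration sequence of left $E$-modules
\begin{equation}\label{eq:J}
  E[1,0]\xrightarrow{\ \cdot\sigma\ }E\to J\xrightarrow{\ \partial\ }E[1,1].
\end{equation}

\subsection{Separating arcs}
Fix two points on the boundary of $\Sigma_{g,1}$.  Let $S(g)$ be the
complex of systems of disjoint, pairwise non-isotopic, separating arcs
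joining them, none of which is parallel to the boundary.  This is the
splitting complex of \cite{GKRW}, and by \cite[Theorem~3.4]{GKRW} it is
$(g-3)$-connected.  Define $S'(g)$ in the same way for $\Sigma_{g,2}$,
with both points on the outgoing circle.  We call the incoming circle
the hole.

\begin{lem}\label{lem:sep}
  $S'(g)$ is $(g-2)$-connected for $g\ge1$.
\end{lem}
\begin{proof}
  Call a vertex extreme if it cuts off an annulus, and let $S''$ be
  the full subcomplex on the other vertices.  Filling in the hole
  gives a simplicial map $S''\to S(g)$.  We analyse it by the argument
  of \cite{KLS}.  Let $\tau$ be a simplex of $S(g)$ with complementary
  pieces $P_0,\dots,P_m$.  In a simplex mapping onto $\tau$, the hole
  lies either in some $P_j$ or between two parallel copies of one arc.
  The group $\pi=\pi_1(\Sigma_{g,1})$ acts by point pushing.  It is
  transitive on the simplices of each type, with stabiliser
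  $\pi_1(P_j)$ in the first case and trivial stabiliser in the second.
  So the preimage of an interior point of $\tau$ is the Bass--Serre
  tree of the splitting $\pi=\pi_1(P_0)*\dots*\pi_1(P_m)$.  Hence
  $S''\to S(g)$ is a homotopy equivalence.

  Extreme vertices exist, and no two are adjacent.  The link of each
  one lies in $S''$ and maps isomorphically to $S(g)$.  Therefore
  $S'(g)$ is homotopy equivalent to the join of $S(g)$ with a
  non-empty discrete set.
\end{proof}

\begin{lem}\label{lem:tor}
  The groups $H_{g,d}(\kk\otimes_T\kk)$ and $H_{g,d}(J\otimes_T\kk)$
  vanish for $d<g$.
\end{lem}
\begin{proof}
  Put $R=C_*\mathsf R$.  Orbits of simplices of $S(g)$ are determined
  by the genera of the pieces, and the stabiliser of a simplex is the
  product of the mapping class groups of the pieces.  A spin structure
  on the surface is the same as a spin structure on each piece.  So in
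  weight $g\ge1$ the reduced bar construction for $\kk\otimes_R\kk$
  computes the hyperhomology of $\Gamma(\Sigma_{g,1})$ with
  coefficients in
  \[
    \kk[\text{spin structures}]\otimes\tilde C_{*-2}(S(g)).
  \]
  This vanishes for $d<g$, cf.\ \cite[\S4]{S}.  The first claim
  follows from the K\"unneth theorem, as $T\simeq R\otimes R$.

  Compute $E\otimes_T\kk$ with one reduced bar construction for each
  factor $R$.  The $(p,q)$ term corresponds to systems of $p+q$ arcs
  in $\Sigma_{g,2}$, with $p$ pieces of positive genus on one side of
  the piece containing the hole and $q$ on the other.  So we obtain
  the hyperhomology of $\Gamma(\Sigma_{g,2})$ with coefficients in
  $\kk[\text{spin structures}]\otimes\tilde C_{*-1}(S'(g))$.  This
  vanishes for $d<g$, by Lemma~\ref{lem:sep}.  Finally,
  $J\otimes_T\kk$ is the cone of a map
  $(E\otimes_T\kk)[1,0]\to E\otimes_T\kk$.
\end{proof}

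\subsection{Low degrees}

\begin{lem}\label{lem:low}
  $H_{1,0}(J)=H_{2,1}(J)=0$.
\end{lem}
\begin{proof}
  The space $\EE_g$ has at most two components.  This is clear for
  $g=0$, and follows from Theorem~\ref{thm:4} for $g\ge1$.  The Arf
  invariant of the closed surface obtained by identifying the two ends
  takes both values, and $\sigma$ adds $\epsilon$ to it.  So $\sigma$
  is a bijection on $\pi_0$ in every genus.  It remains to show that
  $\sigma\colon H_1(\EE_1)\to H_1(\EE_2)$ is onto.

  We first make an observation.  Every object of $\mathsf E$ of genus
  one is isomorphic to a cylinder followed by $\sigma$.  Hence a spin
  mapping class of $\Sigma_{2,2}$ represents a class in the image of
  $\sigma$ if it is supported in the complement of a copy of
  $\Sigma_{1,2}$ containing the outgoing circle.  This applies to
  spin-preserving powers of twists along the incoming circle, and
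  along non-separating curves.

  Now apply Proposition~\ref{prop:K} with $S$ an annulus whose
  unmarked circle is non-bounding.  The weight 5 part of $B\mathsf M$
  consists of two copies of $\EE_2$.  One marked circle of $X_4$ is
  bounding and can be capped off, so $x_0$ is injective on
  $H_{3,0}(M)$.  Since $H_{5,1}(K)=0$, the spectral sequence of the
  square defining $K$ shows that $H_{5,1}(M)$ is spanned by the images
  of $x_0$ and $x_1$.

  Thus $H_1(\EE_2)$ is spanned by the images of maps
  $\mu\colon\MM(F)\to\EE_2$.  Here $F\cong\Sigma_{1,3}$ is bounded by
  the incoming circle $\partial_0$, a bounding circle $a$ and a
  non-bounding circle $a'$, and $\mu$ glues a pair of pants to $a$ and
  $a'$.  Let $\bar F\cong\Sigma_{1,2}$ be obtained by capping off $a$.
  The map $\MM(F)\to\MM(\bar F)$ has a section of type $\beta$, and
  its homotopy fibre is the spin frame bundle of $\bar F$.  So
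  $H_1(\MM(F))$ is spanned by
  \begin{itemize}
  \item the image of the section,
  \item the class of $T_a^2$, which is the fibre of the frame bundle,
  \item lifts to the frame bundle of generators of $H_1(\bar F)$.
  \end{itemize}
  The observation applies to the first two kinds of classes.

  For the third, generate $H_1(\bar F)$ by $\partial_0$ and two
  non-separating curves.  We may take these curves to be non-bounding,
  by forming band sums with $\partial_0$ if necessary.  Pushing the
  capping disc around such a generator is represented by
  $T_{c'}T_{c''}^{-1}$, where $c'$ and $c''$ cobound a pair of pants
  with $a$.  Both curves are non-bounding, so both twists preserve the
  spin structure, and $T_{c'}T_{c''}^{-1}$ is a lift of the generator.
  In $\Sigma_{2,2}$ each of $c'$ and $c''$ is non-separating or
  parallel to $\partial_0$.  So the observation applies again.
\end{proof}

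\begin{proof}[Proof of Theorem~\ref{thm:5}]
  Call a bidegree $(g,d)$ \emph{low} if $3d<2g$.  We show by induction
  on $g$ that $H_{g,d}(J)=0$ in low bidegrees.  There is nothing to
  prove for $g=0$.  Fix a low bidegree $(g,d)$.

  Let $T_+$ be the part of $T$ of positive weight, and let $P\to T_+$
  be a minimal semifree resolution as a left $T$-module.  By
  Lemma~\ref{lem:tor}, its generators have bidegrees $(g',d')$ with
  $g'\ge1$ and $d'\ge g'-1$.  The only low ones are $(1,0)$ and
  $(2,1)$.  The generators of these two bidegrees span a differential
  submodule $P_2$, and those of bidegree $(1,0)$ span a submodule
  $P_1\subset P_2$.

  By Lemma~\ref{lem:tor}, the map $J\otimes_TP\to J$ is onto on
  $H_{g,d}$.  The complex $J\otimes_T(P/P_2)$ is filtered by sums of
  copies of $J[g',d']$ with $g'\ge1$ and $(g',d')$ not low.  By
  induction it has no homology in bidegree $(g,d)$.  Hence the map of
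  left $E$-modules
  \[
    m\colon J\otimes_TP_2\to J
  \]
  is onto on $H_{g,d}$.

  Consider the composition
  \[
    \rho\colon J\otimes_TP_2\to J\otimes_T(P_2/P_1)=\bigoplus_iJ[2,1]
    \xrightarrow{\ \partial\ }\bigoplus_iE[3,2].
  \]
  By \eqref{eq:J}, its homotopy fibre is built by finitely many
  extensions from sums of copies of $E[1,0]$ and $E[2,1]$.  By
  Lemma~\ref{lem:low}, every map from such a module to $J$ is zero in
  the derived category of left $E$-modules.  So $m$ factors through
  $\rho$, by a map which is given by classes $o_i\in H_{3,2}(J)$.
  Every element of $H_{g,d}(J)$ therefore has the form
  \[
    \sum_i(\partial\zeta_i)\cdot o_i,\qquad
    \zeta_i\in H_{g-2,d-1}(J),\quad \partial\zeta_i\in H_{g-3,d-2}(E).
  \]

  If $d\le1$, then $\partial\zeta_i$ has negative degree and is zero.
  If $(g,d)=(4,2)$, then $\zeta_i\in H_{2,1}(J)=0$.  In the remaining
  cases $g\ge5$.  The bidegree $(g-3,d-2)$ is low, so by induction
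  $\partial\zeta_i=y_i\cdot\sigma$ for some $y_i\in H_*(E)$.  But
  $\sigma\cdot o_i$ lies in $H_{4,2}(J)$, which is zero by induction.
  So the sum vanishes in all cases.
\end{proof}

\section{Proof of Theorems~\ref{thm:1} and \ref{thm:2}}

In this section homology has integer coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
  Let $3d\le2g-3$.  Glue a fixed spin pair of pants to both ends of a
  cobordism in $\EE_{g-2}$ or $\EE_{g-1}$.  We get a square
  \[
    \begin{array}{ccc}
      \EE_{g-2}&\xrightarrow{\ \sigma_\epsilon\ }&\EE_{g-1}\\[2pt]
      {\scriptstyle\mu}\big\downarrow&&\big\downarrow{\scriptstyle\mu}\\[2pt]
      \MM_{g-1}&\xrightarrow{\ \sigma_\epsilon\ }&\MM_g .
    \end{array}
  \]
  It commutes up to homotopy, because both compositions glue on the
  connected sum of the pair of pants and the torus.  The top map is
  onto on $H_d$ by Theorem~\ref{thm:5}, and the right hand map is onto
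  by Theorem~\ref{thm:4}.  So the bottom map is onto on $H_d$.

  It remains to show that it is injective on $H_{d-1}$.  We have
  $\sigma_0\simeq\mu\beta$, where the two intermediate circles are
  bounding.  This $\beta$ is split injective, by capping off one
  circle, and $\mu$ is injective on $H_{d-1}$ by Theorem~\ref{thm:4}.
  So $\sigma_0$ is injective on $H_{d-1}(\MM_{g-1})$, and also in all
  higher genera.  The claim for $\sigma_1$ follows, since
  $\sigma_1\sigma_1\simeq\sigma_0\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
  We may assume $g\ge1$.  By \cite{G}, $\alpha_*$ is bijective on
  $H_d$ for $\Sigma_{g,1}$ when $g$ is large.  So for $F=\Sigma_{g,1}$
  the result follows from Theorem~\ref{thm:1}.

  In general there is a gluing map $j\colon\MM_g\to\MM(F)$.  We claim
  that it is onto on $H_d$ for $3d\le2g-2$.  Granting this, $j$ is a
  bijection on $\pi_0$, because $\alpha$ separates the two components
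  of $\MM_g$.  The first assertion of the theorem for $\alpha j$ then
  implies it for $\alpha$.

  If $F$ has boundary, then $j$ is a composition of maps $\beta$, and
  the claim follows from Theorem~\ref{thm:4}.  If $F$ is closed, we
  use the resolution by embedded discs of \cite{RW2}.  This is a
  semi-simplicial space whose realisation is weakly equivalent to
  $\MM(F)$.  Its space of $p$-simplices is $\MM(\Sigma_{g,p+1})$ with
  bounding boundary circles, and its face maps cap off one circle.
  Each face map is left inverse to a map $\beta$, so it is an
  isomorphism on $H_q$ for $3q\le2g-2$.  The simplicial identities
  then force all face maps in a given simplicial degree to agree on
  $H_q$.  So in these rows the spectral sequence of the resolution has
  $E^2_{p,q}=0$ for $p>0$.  This proves the claim.

  In particular, $\alpha_*$ is bijective on $H_d$ for the components
  of $\EE_g$ when $g$ is large.  By Theorem~\ref{thm:5} it is then
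  surjective for $3d\le2g+1$ and bijective for $3d\le2g-2$.  If $F$
  has a non-bounding boundary circle, there is a composition of maps
  $\beta$ from $\EE_g$ to $\MM(F)$.  The argument above, with $\EE_g$
  in place of $\MM_g$, gives the second assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:3}}

Let $a_i,b_i$ be the standard curves on the $i$th handle.  Give
$\Sigma_{2,1}$ the spin structure with $q(a_i)=q(b_i)=0$, and let $c$
cobound a pair of pants with $a_1$ and $a_2$.  The mapping class
$T_cT_{a_1}^{-1}T_{a_2}^{-1}$ acts on mod 2 homology by
\[
  t_{a_1,a_2}\colon x\mapsto x+\langle x,a_1\rangle a_2+\langle x,a_2\rangle a_1 .
\]
This preserves $q$, so the mapping class defines an element
$w\in H_1(\MM_2;\Z)$.  Boundary connected sum gives a product on
$\bigoplus_gH_*(\MM_g)$, and we consider $w^2\in H_2(\MM_4;\Z)$.  We
detect it with the classical double cover of $O_8^+(\F_2)$.

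\begin{lem}\label{lem:E8}
  There is a class in $H^2(\MM_4;\F_2)$ which is non-zero on $w^2$ and
  pulls back to zero under both $\sigma_0$ and $\sigma_1$.
\end{lem}
\begin{proof}
  Let $\Lambda$ be the $E_8$ lattice.  It is spanned by the vectors of
  $\Z^8$ with even coordinate sum and by
  $(\frac12,\dots,\frac12)$.  Put $V=\Lambda/2\Lambda$, with
  $q(x)=(x,x)/2$.  There is a central extension
  \[
    1\to\{\pm1\}\to W(E_8)\to O(V,q)\to1,
  \]
  and each vector with $q=1$ is the reduction of a unique pair of
  roots $\pm r$ \cite[VI, \S4, Exercise 1]{Bo}.  The extension splits
  over the stabiliser of such a vector, by choosing the lift which
  fixes $r$.

  Let $u\in W(E_8)$ change the signs of the first four coordinates.
  Let $v$ interchange the coordinates $i$ and $i+4$ for $i=1,\dots,4$.
  Then $uv=-vu$.  Put $f=e_1+e_2+e_3+e_4$ and $r_i=e_i-e_{i+4}$.  On
  $V$, the image of $u-1$ is spanned by $2e_1$ and $f$.  The image of
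  $v-1$ consists of the sums of an even number of the $r_i$.  Since
  $r_1+r_2+r_3+r_4\in2\Lambda$, it is spanned by $r_1+r_2$ and
  $r_1+r_3$.

  The four vectors $2e_1$, $f$, $r_1+r_2$, $r_1+r_3$ have norm 4 and
  even inner products.  They are independent in $V$, because
  $e_1\notin\Lambda$ and the last three, together with $(1,\dots,1)$,
  are independent modulo $2\Z^8$.  So they span a maximal totally
  singular subspace.  By Witt's theorem there is an isometry
  $H_1(\Sigma_{4,1};\F_2)\cong V$ which sends $a_1,a_2,a_3,a_4$ to
  them.

  If an isometry $h$ is such that the image of $h-1$ is a totally
  singular plane with basis $a,a'$, then $h=t_{a,a'}$.  Indeed, $h-1$
  factors through the pairing with $a$ and $a'$, and $q(hx)=q(x)$
  gives $\langle x,hx-x\rangle=0$.  Thus $u$ and $v$ are lifts of
  $t_{a_1,a_2}$ and $t_{a_3,a_4}$.

  Pull back the class of the extension to the Arf invariant 0
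  component of $\MM_4$, and extend by zero.  Its value on the torus
  $w^2$ is the commutator of $u$ and $v$, which is non-trivial.  The
  image of a genus 3 group fixes the homology of the fourth handle,
  and for either Arf invariant this contains a vector with $q=1$.  So
  the class pulls back to zero under $\sigma_\epsilon$.
\end{proof}

\begin{lem}\label{lem:lantern}
  $\sigma_1(w)=0$ in $H_1(\MM_3;\Z)$.
\end{lem}
\begin{proof}
  On the third handle we have $q(a_3)=q(b_3)=1$.  Take the standard
  lantern with boundary curves $a_1,a_2,a_3,a'$ and interior curves
  $c,c',c''$.  Here $a'$ is homologous to $a_1+a_2+a_3$, and $c',c''$
  are homologous, in some order, to $a_1+a_3$ and $a_2+a_3$.  The
  lantern relation gives
  \[
    T_cT_{a_1}^{-1}T_{a_2}^{-1}=T_{a_3}T_{a'}T_{c''}^{-1}T_{c'}^{-1}.
  \]
  The four curves on the right are non-bounding, and each meets $b_3$
  once.  By the braid relation, each of the four twists is conjugate
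  to $T_{b_3}$ in the spin mapping class group.  So the right hand
  side is zero in homology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
  The case $(1,0)$ of (i) holds because $\MM_0$ is connected and
  $\MM_1$ is not.  By Lemma~\ref{lem:E8}, the class $w^2$ is not in
  the image of $\sigma_\epsilon$, with coefficients in $\Z$ or $\F_2$.
  Hence neither is $w$.  This proves (i).

  By Lemma~\ref{lem:lantern} we have
  $\sigma_1(w^2)=w\cdot\sigma_1(w)=0$.  So the non-zero class $w^2$ is
  in the kernel of $\alpha_*$, which proves (iii).

  For (ii), note that $\MM_g\to B\Gamma(\Sigma_{g,1})$ is a finite
  covering, and hence onto in rational homology.  Suppose that
  $\sigma_\epsilon\colon\MM_{g-1}\to\MM_g$ were onto on
  $H_{2k}(-;\Q)$ for all $g\ge3k$.  Then the stable rational
  cohomology of the oriented mapping class group would inject into
  $H^{2k}(\Gamma(\Sigma_{3k-1,1});\Q)$ in degree $2k$.  This is false.
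  The classes $\kappa_i$ are stably algebraically independent, whereas
  in genus $3k-1$ the class $\kappa_k$ is a polynomial in
  $\kappa_1,\dots,\kappa_{k-1}$ by Morita's theorem \cite{M}.  So
  surjectivity fails for some $g\ge3k$, and Theorem~\ref{thm:1} shows
  that $g\le3k+1$.
\end{proof}

\end{document}
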